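\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bTr}{\mathbf{Tr}}
\newcommand{\APA}{\mathsf{APA}}
\newcommand{\UAPA}{\mathsf{UAPA}}
\newcommand{\ModTens}{\mathsf{ModTens}}
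\newcommand{\UModTens}{\mathsf{UModTens}}
\newcommand{\tangle}[1]{\vcenter{\hbox{\begin{tikzpicture}
  \draw[very thick] (0,0) circle (.8); #1
  \fill[red] (0,-.8) circle (.05);
  \end{tikzpicture}}}}

\begin{document}
\title{Unitary anchored planar algebras via reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Henriques, Penneys, and Tener proved that unitary anchored planar algebras are equivalent to pointed unitary module tensor categories with a state.
We give a short proof of their theorem.
A dagger on a module tensor category is a morphism to its conjugate opposite, and the anchored planar algebra of the conjugate opposite is the mirror image of the original one.
The non-unitary equivalence therefore matches daggers with reflections, and positivity reduces to one computation of an inner product.
\end{abstract}

\tableofcontents

\section{Introduction}

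A planar algebra in the sense of Jones \cite{Jon21} is a sequence of vector spaces on which planar tangles act.
In \cite{HPT23}, Henriques, Penneys, and Tener replaced these vector spaces by objects $\cP[n]$ of a braided pivotal category $\cV$.
The tangles must then carry anchor lines, and the resulting structure is called an \emph{anchored planar algebra}.
They classified these by an equivalence
\[
\Lambda:\ModTens\longrightarrow\APA
\]
from pointed pivotal module tensor categories over $\cV$ to anchored planar algebras in $\cV$.
It sends a category $\cC$ with generator $x$ to the sequence $\cP[n]=\bTr_\cV(x^{\otimes n})$, where $\bTr_\cV$ is right adjoint to the action functor $\Phi:\cV\to\cC$.
The existence of this adjoint is part of the definition of the categories being classified, both here and in the unitary case.

Now let $\cV$ be a braided unitary tensor category with a chosen unitary dual functor.
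The same authors introduced unitary versions of both notions in \cite{HPT24} and proved the following result.
The purpose of this article is to give a simpler proof of it.

\begin{thmalpha}\label{thm:A}
The functor $\Lambda$ lifts to an equivalence of categories
\[
\left\{\,\parbox{7cm}{\rm Unitary pointed pivotal module multitensor categories over $\cV$, with a state}\,\right\}
\;\cong\;
\left\{\,\parbox{4.4cm}{\rm Unitary anchored planar algebras in $\cV$}\,\right\}.
\]
On the left, a $2$-morphism between two given $1$-morphisms is unique and unitary if it exists, so that side may be regarded as a $1$-category.
If $\cV$ is ribbon, the state is spherical if and only if the corresponding unitary anchored planar algebra is spherical.
\end{thmalpha}

We assume neither that $\cV$ is spherical or has finitely many simple objects, nor that $1_\cC$ is simple.

\subsection{The idea of the proof}

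Let $\cC$ be a module tensor category with no unitary structure, and let $\cP=\Lambda(\cC)$.
Reverse the arrows of $\cC$ and conjugate its scalars.
Since $\cV$ is unitary, the result $\cC^\sharp$ is again a module tensor category over $\cV$.
We show that $\Lambda(\cC^\sharp)$ is the mirror image $\overline{\cP}$ of $\cP$.
As $\Lambda$ is fully faithful,
\[
\{\text{morphisms }\cC\to\cC^\sharp\}\;\cong\;\{\text{morphisms }\cP\to\overline{\cP}\}.
\]
An element on the left is a dagger, not yet known to be involutive or positive, but already compatible with composition, tensor products, duals, and half-braidings.
An element on the right is a family of maps satisfying the reflection axiom of a unitary anchored planar algebra.
Involutivity and compatibility with morphisms pass from one side to the other because $\Lambda$ is faithful.
The remaining axiom says that the adjunction $\Phi\dashv\bTr_\cV$ preserves inner products, and this gives positivity.

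\subsection{Earlier work}

The proof in \cite{HPT24} lifts both $\Lambda$ and its inverse.
For $\Lambda$, it develops a theory of unitary adjunctions and of involutive lax monoidal structures on adjoints, and relates these to the traciator.
For the inverse, it writes down a dagger on an explicit model and verifies the axioms one at a time.
It then treats morphisms in each direction, and finally the isomorphism comparing the two constructions.
Our argument needs neither the model for the inverse nor an involutive structure on $\bTr_\cV$.
Like \cite{HPT24}, we start from the non-unitary equivalence, which we state as Theorem~\ref{thm:HPT}.
We use the definitions of \cite{HPT24}, but none of its results.

Three ingredients below have counterparts in \cite{HPT24}, where we learned them.
They are the normalisation of the adjoint in Lemma~\ref{lem:isometric}, which belongs to Baez's theory of $2$-Hilbert spaces \cite{Bae97}, the link between the planar pairing and the inner product in Proposition~\ref{prop:state}, and the linking algebra argument in Lemma~\ref{lem:words}.
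Viewing a dagger as a fixed point of $\cC\mapsto\cC^{\rm op}$ together with a positivity condition is a known idea, developed by Stehouwer and Steinebrunner \cite{SS23}.
Daggers on enriched monoidal categories are compared with daggers on module tensor categories by Dell, Huston, and Penneys \cite{DHP22}.
For unitary planar algebras in Hilbert spaces, see \cite{Jon21,GMPPS}.

\subsection{Outline}

We fix conventions in \S\ref{sec:prelim}.
In \S\ref{sec:UMTC}, we restate unitarity for module tensor categories in terms of words in the generators, and define $\cC^\sharp$.
In \S\ref{sec:UAPA}, we recall anchored planar algebras and compute $\Lambda(\cC^\sharp)$.
Theorem~\ref{thm:A} is proved in \S\ref{sec:equiv}.

\section{Preliminaries}\label{sec:prelim}

All categories are $\mathbb C$-linear, and composition is written as juxtaposition.
In a pivotal category, we write $\overline a$ for the dual of $a$ and $f^\vee:\overline b\to\overline a$ for the transpose of $f:a\to b$.
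As usual, we suppress associators, unitors, and the isomorphisms $\overline{\overline a}\cong a$ and $\overline{a\otimes b}\cong\overline b\otimes\overline a$.
Each object has four \emph{duality maps}
\[
\coev_a:1\to a\otimes\overline a,\qquad
\ev_a:\overline a\otimes a\to1,\qquad
\coev'_a=\coev_{\overline a},\qquad
\ev'_a=\ev_{\overline a},
\]
and there are two traces with values in $\End(1)$:
\[
\tr_R(f)=\ev'_a(f\otimes\id)\coev_a,\qquad
\tr_L(f)=\ev_a(\id\otimes f)\coev'_a.
\]

A \emph{unitary multitensor category} is a semisimple rigid $\rm C^*$ tensor category, whose unit need not be simple.
A \emph{unitary dual functor} on it amounts to a choice of duals and a pivotal structure for which
\begin{equation}\label{eq:UDF}
\coev_a^\dag=\ev'_a\qquad\text{and}\qquad\ev_a^\dag=\coev'_a
\end{equation}
(see \cite[Lem.~7.5]{Sel11} and \cite[Prop.~3.9, Cor.~3.10]{Pen20}).
The suppressed isomorphisms are then unitary.
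Equation \eqref{eq:UDF} implies $f^{\dag\vee}=f^{\vee\dag}$, and we denote this morphism by $\overline f:\overline a\to\overline b$.

Throughout, $\cV$ is such a category with simple unit, a unitary dual functor, and a unitary braiding $\beta$.
It is ribbon if and only if $\tr_L=\tr_R$ \cite[Prop.~A.4]{HPT16}.
Its hom spaces are Hilbert spaces under $\langle g,h\rangle:=\tr_R(h^\dag g)$.
By semisimplicity, for every $v\in\cV$,
\begin{equation}\label{eq:functional}
\text{morphisms $v\to1_\cV$ are the same as linear functionals on $\cV(1_\cV\to v)$.}
\end{equation}

\section{Unitary module tensor categories}\label{sec:UMTC}

\subsection{Module tensor categories}

\begin{defn}[\cite{HPT23}]
A \emph{pointed pivotal module tensor category} over $\cV$ is a Cauchy complete pivotal category $\cC$ with a braided pivotal tensor functor $\cV\to\cZ(\cC)$ and a symmetrically self-dual object $x$.
We write $\Phi:\cV\to\cC$ for the underlying functor and $e_{v,a}:\Phi v\otimes a\to a\otimes\Phi v$ for the half-braidings.
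We require that $\Phi$ have a right adjoint $\bTr_\cV$, and that $x$ and $\Phi(\cV)$ generate $\cC$ under tensor products, direct sums, and summands.

A $1$-morphism $\cC\to\cD$ is a pivotal tensor functor $G$ preserving $x$ and its self-duality, with a monoidal isomorphism $\gamma:\Phi_\cD\Rightarrow G\Phi_\cC$ compatible with the half-braidings.
A $2$-morphism is a monoidal natural transformation that is compatible with the $\gamma$'s and is the identity on $x$.
Identifying isomorphic $1$-morphisms gives the category $\ModTens$.
\end{defn}

We identify $\overline x$ with $x$, so that the duality maps of $x$ become $\cup:1\to x\otimes x$ and $\cap:x\otimes x\to1$.
We write $x^n$ for $x^{\otimes n}$.

\begin{defn}[\cite{HPT24}]
Such a $\cC$ is \emph{unitary} if it is a unitary multitensor category whose pivotal structure comes from a unitary dual functor, $\Phi$ is a dagger tensor functor, the half-braidings and the self-duality of $x$ are unitary, and a faithful state $\psi_\cC$ on $\End(1_\cC)$ is given.
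The state is \emph{spherical} if $\psi_\cC\tr_L=\psi_\cC\tr_R$.
A $1$-morphism is \emph{unitary} if $G$ is a dagger tensor functor, $\gamma$ is unitary, and $\psi_\cD G=\psi_\cC$.\footnote{In \cite{HPT24}, $\gamma$ is also asked to be involutive, that is, $\gamma_{\overline v}=\overline{\gamma_v}$ under the canonical identifications. This is automatic: every monoidal isomorphism satisfies $\gamma_{\overline v}=(\gamma_v^{-1})^\vee$, and $\gamma_v^{-1}=\gamma_v^\dag$.}
Identifying isomorphic unitary $1$-morphisms gives the category $\UModTens$.
\end{defn}

\subsection{Words and daggers}

A dagger fixes objects, so it is convenient to fix the objects once and for all.
The \emph{word category} $\cC_0$ has as objects the words in the letters $x$ and $\Phi v$, for $v\in\cV$.
Its morphisms are those of $\cC$ between the corresponding tensor products.
It is strict monoidal, and $\cC$ is its Cauchy completion.
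Its \emph{structure maps} are the morphisms $\Phi(g)$, the tensorator and unit isomorphisms of $\Phi$, the half-braidings, and $\cup$ and $\cap$.
Since $\Phi$ is pivotal, we may take the dual of a word to be the reversed word with each $\Phi v$ replaced by $\Phi\overline v$, and its duality maps are then built from structure maps.
A \emph{strict map} $\cC_0\to\cD_0$ is a linear strict monoidal functor that is the identity on objects and sends each structure map to the corresponding one.

\begin{defn}\label{def:predagger}
A \emph{predagger} on $\cC_0$ is a family of antilinear maps $\dag:\cC_0(a\to b)\to\cC_0(b\to a)$ satisfying
\[
(gf)^\dag=f^\dag g^\dag,\quad
(f\otimes g)^\dag=f^\dag\otimes g^\dag,\quad
\Phi(g)^\dag=\Phi(g^\dag),\quad
\cup^\dag=\cap,\quad\cap^\dag=\cup,
\]
and $s^\dag=s^{-1}$ whenever $s$ is an identity, a tensorator or unit isomorphism of $\Phi$, or a half-braiding.
It is \emph{involutive} if $f^{\dag\dag}=f$.
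Given also a linear functional $\psi$ on $\End(1_\cC)$, we put
\begin{equation}\label{eq:form}
\langle f,g\rangle:=\psi(\tr_R(g^\dag f)).
\end{equation}
A \emph{unitary structure} on $\cC_0$ is a pair $(\dag,\psi)$ such that $\dag$ is involutive, $\psi(\id)=1$, and \eqref{eq:form} is positive definite on every hom space.
\end{defn}

Any predagger satisfies \eqref{eq:UDF}, since this holds for each letter.
So it commutes with $\vee$, and we again write $\overline f:=f^{\dag\vee}$.

\begin{lem}\label{lem:bend}
Every hom space of $\cC_0$ is isomorphic to one of the form $\cC(\Phi u\to x^n)$, by a linear map that preserves \eqref{eq:form} for every $\dag$ and $\psi$.
In particular, it is finite dimensional.
\end{lem}
\begin{proof}
The map $f\mapsto\tilde f:=(f\otimes\id)\coev_a$ is an isomorphism $\cC_0(a\to b)\cong\cC_0(1\to b\otimes\overline a)$.
It preserves the form, because $\tilde g^\dag\tilde f=\tr_R(g^\dag f)$ by \eqref{eq:UDF}.
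Half-braidings and the coherence isomorphisms of $\Phi$ give an isomorphism $s:b\otimes\overline a\to x^n\otimes\Phi\overline u$ for some $n$ and $u$, and $s^\dag=s^{-1}$.
Compose with $s$, and then use the first step backwards to arrive in $\cC(\Phi u\to x^n)\cong\cV(u\to\bTr_\cV(x^n))$.
\end{proof}

The next lemma is routine, and lets us work with word categories from now on.

\begin{lem}\label{lem:words}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Morphisms $\cC\to\cD$ in $\ModTens$ correspond bijectively to strict maps $\cC_0\to\cD_0$.
A $2$-morphism between given $1$-morphisms is unique if it exists, and it is unitary if they are.
\item The assignment $\cC\mapsto\cC_0$ is an equivalence from $\UModTens$ to the category of word categories with unitary structure and strict maps preserving $\dag$ and $\psi$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Given $(G,\gamma)$, the coherence isomorphisms of $G$ combine with $\gamma$ to give an isomorphism $\gamma_a:a\to G(a)$ for each word $a$.
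Put $G_0(f):=\gamma_b^{-1}G(f)\gamma_a$ for $f:a\to b$.
The axioms of a $1$-morphism say that $G_0$ is a strict map.
Conversely, a strict map extends to the Cauchy completions, and the extension is pivotal because the duality maps of words are preserved.
A $2$-morphism $(G,\gamma)\Rightarrow(G',\gamma')$ is determined by its components on words.
These must be $\gamma'_a\gamma_a^{-1}$, which are natural exactly when $G_0=G'_0$.
For unitary $1$-morphisms, all $\gamma_a$ and $\gamma_a'$ are unitary.

(2) If $\cC$ is unitary, its dagger restricts to an involutive predagger; the equation $\cup^\dag=\cap$ expresses unitarity of the self-duality of $x$.
The form is positive definite because $\tr_R(f^\dag f)=\tilde f^\dag\tilde f$ and $\psi_\cC$ is faithful.
If $(G,\gamma)$ is unitary, then $G_0$ preserves $\dag$ and $\psi$.
Conversely, a strict map preserving $\dag$ and $\psi$ extends to a unitary $1$-morphism, since each object of $\cC$ is an orthogonal summand of an orthogonal sum of words.

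Finally, suppose that $\cC_0$ has a unitary structure.
For words $a_1,\dots,a_k$, the finite dimensional $*$-algebra $\bigoplus_{i,j}\cC_0(a_j\to a_i)$ has the faithful positive functional $f\mapsto\sum_i\psi(\tr_R f_{ii})$, so it is a $\rm C^*$-algebra.
Adjoining direct sums and images of projections to $\cC_0$ therefore gives a semisimple $\rm C^*$ tensor category.
It is equivalent to $\cC$, as every idempotent in such an algebra is conjugate to a projection.
Give the image of a projection $p$ the dual $p^\vee$, and compress the duality maps and half-braidings by $p$.
Then \eqref{eq:UDF} still holds, and the half-braidings are still unitary.
This is an object of $\UModTens$ with word category $\cC_0$.
\end{proof}

\subsection{The conjugate opposite}

Let $\cC\in\ModTens$.
The category $\cC^\sharp$ has the same objects as $\cC$, and one morphism $f^\sharp:b\to a$ for each $f:a\to b$ in $\cC$.
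The map $f\mapsto f^\sharp$ is antilinear, and
\[
f^\sharp g^\sharp:=(gf)^\sharp,\qquad f^\sharp\otimes g^\sharp:=(f\otimes g)^\sharp.
\]
It is pivotal with the same dual objects, the maps $\coev_a$ and $\ev_a$ of $\cC^\sharp$ being $(\ev'_a)^\sharp$ and $(\coev'_a)^\sharp$.
In particular, its $\cup$ and $\cap$ are $\cap^\sharp$ and $\cup^\sharp$.
Define
\[
\Phi^\sharp v:=\Phi v,\qquad\Phi^\sharp(g):=\Phi(g^\dag)^\sharp.
\]
For each associator, unitor, coherence isomorphism of $\Phi$, or half-braiding $s$ of $\cC$, let the corresponding isomorphism of $\cC^\sharp$ be $(s^{-1})^\sharp$.
Then $\Phi^\sharp$ is a tensor functor to $\cZ(\cC^\sharp)$.
It is braided because $\beta^\dag=\beta^{-1}$, and pivotal because \eqref{eq:UDF} holds in $\cV$.

Transposition gives an antilinear equivalence
\[
J:\cC\to\cC^\sharp,\qquad J(a):=\overline a,\qquad J(f):=(f^\vee)^\sharp,
\]
which preserves composition, reverses tensor products, and respects the coherence isomorphisms of $\Phi$.
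It satisfies
\begin{equation}\label{eq:J}
J\Phi(g)=\Phi^\sharp(\overline g),\qquad
J(\cup)=\cup,\qquad J(\cap)=\cap,\qquad
J(e_{u,x})=e_{\overline u,x}^{-1},
\end{equation}
where the right hand sides are structure maps of $\cC^\sharp$.
These follow from $\Phi(g)^\vee=\Phi(g^\vee)$, $\cup^\vee=\cap$, and $e_{u,x}^\vee=e_{\overline u,x}$ in $\cC$; the last identity says that a crossing rotated by $\pi$ is the same crossing.
The first equation in \eqref{eq:J} shows that $\Phi^\sharp$ has a right adjoint, so $\cC^\sharp\in\ModTens$.
Comparing with Definition~\ref{def:predagger}, we see that
\begin{equation}\label{eq:daggerismap}
\text{$\dag$ is a predagger}\quad\Longleftrightarrow\quad
\text{$f\mapsto(f^\dag)^\sharp$ is a strict map $\cC_0\to\cC^\sharp_0$.}
\end{equation}

\section{Unitary anchored planar algebras}\label{sec:UAPA}

\subsection{Anchored planar algebras}

In an \emph{anchored planar tangle}, each input disc is joined by an anchor line to the marked point of the outer circle.
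The anchor lines may cross strings but not each other, and they order the input discs.
An \emph{anchored planar algebra} consists of objects $\cP[n]\in\cV$ and a morphism
\[
Z(T):\cP[n_1]\otimes\dots\otimes\cP[n_k]\to\cP[n_0]
\]
for each isotopy class of tangles $T$ with $n_i$ points on the $i$-th input circle and $n_0$ on the outer circle.
These respect identities and composition, and satisfy two relations expressing the braiding and twist of $\cV$ through anchor lines \cite[\S2.2]{HPT23}.
We shall never need to check these two relations.
A morphism of anchored planar algebras is a family of maps $H_n$ intertwining all the $Z(T)$.

We use the empty tangle $\mathsf u$, the juxtaposition $\mathsf m$ of two discs, the annular \emph{caps} and \emph{cups}, which join or create two adjacent strings away from the anchor line, and the \emph{wrap} $\mathsf w$:
\[
\mathsf m=\tangle{
\draw[thick,red] (-.33,-.18)--(0,-.8)--(.33,-.18);
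\draw (-.33,.18)--(-.33,.73) (.33,.18)--(.33,.73);
\draw[very thick] (-.33,0) circle (.18) (.33,0) circle (.18);
\node at (-.2,.45) {$\scriptstyle n$};\node at (.2,.47) {$\scriptstyle k$};}
\qquad
\text{a cap}=\tangle{
\draw[thick,red] (0,-.2)--(0,-.8);
\draw (155:.2)--(155:.8) (25:.2)--(25:.8);
\draw (115:.2) .. controls ++(115:.5) and ++(65:.5) .. (65:.2);
\draw[very thick] (0,0) circle (.2);
\node at (-.55,.05) {$\scriptstyle i$};\node at (.55,.05) {$\scriptstyle j$};}
\qquad
\mathsf w=\tangle{
\draw[thick,red] (0,-.2)--(0,-.8);
\draw (0,.2)--(0,.8);
\draw (130:.8) to[out=-70,in=90] (-.45,0) arc(180:360:.45) to[out=90,in=-110] (50:.8);
\draw[very thick] (0,0) circle (.2);
\node at (.15,.5) {$\scriptstyle n$};}
\]
Here anchor lines are red, and labels count parallel strings.

\begin{lem}\label{lem:generate}
Every anchored planar tangle is a composite of $\mathsf u$, $\mathsf m$, caps, cups, and $\mathsf w$.
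\end{lem}
\begin{proof}
Make the strings transverse to the anchor lines, and separate the outer ends of these lines slightly.
In a thin neighbourhood of the $i$-th input disc and its anchor line, the tangle is the $l_i$-fold composite $\mathsf w^{l_i}$, where $l_i$ is the number of crossings on that line.
The complement of these neighbourhoods is a disc containing only disjoint arcs and loops, which can be built from caps and cups.
So the tangle is obtained by applying caps and cups to the juxtaposition of $\mathsf w^{l_1},\dots,\mathsf w^{l_k}$, or to $\mathsf u$ if $k=0$.
\end{proof}

Let $\cC\in\ModTens$.
Call a map $\varepsilon_n:\Phi(\cP[n])\to x^n$ \emph{universal} if
\[
\cV(u\to\cP[n])\longrightarrow\cC(\Phi u\to x^n),\qquad g\longmapsto[g]:=\varepsilon_n\Phi(g)
\]
is bijective for all $u$.
Universal maps exist, and they are the counits of the adjunction up to isomorphisms $\cP[n]\cong\bTr_\cV(x^n)$.
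For $f:\Phi u\to x^n$, put
\[
W(f):=(\id_x\otimes f\otimes\id_x)(e_{u,x}\otimes\id_x)(\id_{\Phi u}\otimes\cup):\Phi u\to x^{n+2}.
\]
The non-unitary equivalence now reads as follows.

\begin{thm}[{\cite[Thm.~A, Thm.~5.1, \S5.3]{HPT23}}]\label{thm:HPT}
Given $\cC\in\ModTens$ and universal maps $\varepsilon_n$, the objects $\cP[n]$ form an anchored planar algebra $\Lambda(\cC)$ in which
\begin{equation}\label{eq:Z}
\begin{aligned}
[Z(\mathsf u)]&=\id_{1_\cC}, &
[Z(\mathrm{cap})g]&=(\id\otimes\cap\otimes\id)[g], &
[Z(\mathsf w)g]&=W([g]),\\
[Z(\mathsf m)(g\otimes h)]&=[g]\otimes[h],\quad &
[Z(\mathrm{cup})g]&=(\id\otimes\cup\otimes\id)[g].\quad &&
\end{aligned}
\end{equation}
Every anchored planar algebra arises in this way.
Moreover, the formula
\begin{equation}\label{eq:H}
G([g])=[H_ng]
\end{equation}
defines a bijection between strict maps $G:\cC_0\to\cD_0$ and morphisms $H:\Lambda(\cC)\to\Lambda(\cD)$.
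\end{thm}

To compare this with \cite{HPT23}, note that the formulas there for $\mathsf u$, $\mathsf m$, caps, and cups are the mates of ours, and that Lemma~\ref{lem:words}(1) translates $1$-morphisms into strict maps.
The rotation $\mathsf t$, which takes the last string around to the front, acts there by the traciator.
By the definition of the traciator \cite[\S4.4]{HPT16}, this means $[Z(\mathsf t)g]=(\id\otimes\cap)W([g])$.
Since $\mathsf w$ is a cup at the far right followed by $\mathsf t$, the formula for $\mathsf w$ follows from the zigzag identity.

\subsection{Unitary anchored planar algebras}

Let $\overline T$ be the mirror image of $T$; its input discs come in the opposite order.
Let $\mathsf p_n$ be $\mathsf m$, with $n$ strings on each disc, followed by $n$ nested caps.
Let $\mathsf c_R$ and $\mathsf c_L$ be the two annular tangles that close up a disc with two strings: $\mathsf c_R$ is a cap, and $\mathsf c_L$ crosses the anchor line.
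Thus $\mathsf c_L$ is $\mathsf w$ followed by two caps side by side.

\begin{defn}[\cite{HPT24}]
A \emph{unitary anchored planar algebra} is an anchored planar algebra $\cP$ with morphisms $r_n:\cP[n]\to\overline{\cP[n]}$ and $\psi_\cP:\cP[0]\to1_\cV$ such that $\psi_\cP Z(\mathsf u)=\id$ and
\begin{enumerate}[label=(P\arabic*),start=0]
\item\label{P0} $\overline{r_n}\,r_n=\id$, so that $r_n^{-1}=\overline{r_n}$;
\item\label{P1} $\overline{Z(T)}\,(r_{n_k}\otimes\dots\otimes r_{n_1})=r_{n_0}Z(\overline T)$ for every tangle $T$;
\item\label{P2} $\psi_\cP\,Z(\mathsf p_n)\,(\id\otimes r_n^{-1})=\coev^\dag_{\cP[n]}$ for every $n$.
\end{enumerate}
For $\cV$ ribbon, it is \emph{spherical} if $\psi_\cP Z(\mathsf c_L)=\psi_\cP Z(\mathsf c_R)$.
A morphism $(\cP,r,\psi_\cP)\to(\cP',r',\psi_{\cP'})$ is a morphism $H$ of anchored planar algebras with $\overline{H_n}\,r_n=r'_nH_n$ and $\psi_{\cP'}H_0=\psi_\cP$.
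This defines the category $\UAPA$.
\end{defn}

\subsection{Mirror images}

\begin{prop}\label{prop:mirror}
Let $\cP=\Lambda(\cC)$.
The maps $J(\varepsilon_n):\Phi^\sharp\big(\overline{\cP[n]}\big)\to x^n$ are universal in $\cC^\sharp$.
With these maps, the bracket and the tangle action of $\Lambda(\cC^\sharp)$ are given by
\[
[\overline g]_\sharp=J[g]\qquad\text{and}\qquad Z_\sharp(\overline T)=\overline{Z(T)}.
\]
\end{prop}
\begin{proof}
By \eqref{eq:J}, $J(\varepsilon_n)\Phi^\sharp(\overline g)=J[g]$.
This gives the first formula, and universality follows because conjugation and $J$ are equivalences.

Both sides of the second formula respect composition of tangles, so it suffices to consider the generators in Lemma~\ref{lem:generate}.
Apply $J$ to \eqref{eq:Z}.
As $J$ reverses tensor products and fixes $\cup$ and $\cap$, the formulas for $\mathsf u$, $\mathsf m$, caps, and cups become the formulas in $\cC^\sharp$ for their mirror images.
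The tangle $\mathsf w$ is its own mirror image, so we need $JW(f)=W(Jf)$.
By \eqref{eq:J},
\[
JW(f)=(\id_x\otimes Jf\otimes\id_x)(\id_x\otimes e^{-1}_{\overline u,x})(\cup\otimes\id).
\]
This equals $W(Jf)$, since naturality of the half-braiding with respect to $\cup$ says that
\[
(\id_x\otimes e_{\overline u,x})(e_{\overline u,x}\otimes\id_x)(\id\otimes\cup)=\cup\otimes\id.\qedhere
\]
\end{proof}

\section{Extending the equivalence}\label{sec:equiv}

In \S\ref{sec:daggers} and \S\ref{sec:states}, we fix $\cC\in\ModTens$ and universal maps $\varepsilon_n$, and write $\cP=\Lambda(\cC)$.

\subsection{Daggers and reflections}\label{sec:daggers}

\begin{prop}\label{prop:dagger}
\begin{enumerate}[label={\rm(\arabic*)}]
\item Predaggers on $\cC_0$ correspond bijectively to families $(r_n)$ satisfying {\rm\ref{P1}}, by the rule
\begin{equation}\label{eq:key}
\overline{[g]}=[\,\overline{r_n}\;\overline g\,]\qquad\text{for all }g:u\to\cP[n].
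\end{equation}
\item The predagger is involutive if and only if {\rm\ref{P0}} holds.
\item Let $\cC_0$ and $\cD_0$ have involutive predaggers, corresponding to $r$ and $r'$, and let the strict map $G:\cC_0\to\cD_0$ correspond to $H$.
Then $G$ preserves $\dag$ if and only if $\overline{H_n}\,r_n=r'_nH_n$ for all $n$.
\end{enumerate}
\end{prop}
\begin{proof}
(1) By \eqref{eq:daggerismap}, a predagger is a strict map $\cC_0\to\cC_0^\sharp$.
By Proposition~\ref{prop:mirror}, axiom \ref{P1} says that $r$ is a morphism $\Lambda(\cC)\to\Lambda(\cC^\sharp)$.
Theorem~\ref{thm:HPT} gives the bijection.
In this case \eqref{eq:H} reads
\[
([g]^\dag)^\sharp=[r_ng]_\sharp=J[\,\overline{r_n}\;\overline g\,]=([\,\overline{r_n}\;\overline g\,]^\vee)^\sharp,
\]
which is \eqref{eq:key}.

(2) The operation $f\mapsto f^{\dag\dag}=\overline{\overline f}$ is a strict map $\cC_0\to\cC_0$.
Using \eqref{eq:key} twice, we see that it sends $[g]$ to $[\overline{r_n}\,r_n\,g]$.
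By Theorem~\ref{thm:HPT}, it is the identity if and only if $\overline{r_n}\,r_n=\id$ for all $n$.

(3) The operation $f\mapsto G(f^\dag)^\dag=\overline{G(\overline f)}$ is a strict map $\cC_0\to\cD_0$.
By \eqref{eq:key} and \eqref{eq:H}, it sends $[g]$ to $[\,\overline{r'_n}\;\overline{H_n}\,r_n\,g]$.
By Theorem~\ref{thm:HPT}, it equals $G$ if and only if $\overline{r'_n}\;\overline{H_n}\,r_n=H_n$ for all $n$.
Now use \ref{P0} for $r'$.
\end{proof}

\subsection{States and positivity}\label{sec:states}

By \eqref{eq:functional}, linear functionals $\psi_\cC$ on $\End(1_\cC)$ correspond bijectively to morphisms $\psi_\cP:\cP[0]\to1_\cV$, by the rule
\begin{equation}\label{eq:psi}
\psi_\cC([z])=\psi_\cP\,z\qquad\text{for all }z:1_\cV\to\cP[0].
\end{equation}
In particular $\psi_\cC(\id)=\psi_\cP Z(\mathsf u)$.
By \eqref{eq:H}, a strict map $G$ preserves these functionals if and only if $H_0$ preserves the corresponding morphisms.
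Given $\dag$ and $\psi_\cC$, call $\varepsilon_n$ \emph{isometric} if $\langle[g],[h]\rangle=\langle g,h\rangle$ for all $u\in\cV$ and all $g,h:u\to\cP[n]$.

\begin{prop}\label{prop:state}
Let an involutive predagger and a functional $\psi_\cC$ correspond to $r$ and $\psi_\cP$.
Then {\rm\ref{P2}} holds if and only if every $\varepsilon_n$ is isometric.
\end{prop}
\begin{proof}
For morphisms $f,k:a\to b$ in either $\cV$ or $\cC_0$, sliding $k^\dag$ around the cap gives
\[
\tr_R(k^\dag f)=\ev'_b\,(f\otimes\overline k)\,\coev_a.
\]
Take $f=[g]$ and $k=[h]$.
As $\ev'_{x^n}$ consists of $n$ nested caps, \eqref{eq:key} and \eqref{eq:Z} give
\[
\tr_R([h]^\dag[g])=\big[Z(\mathsf p_n)(g\otimes r_n^{-1}\overline h)\coev_u\big].
\]
Therefore
\begin{align*}
\langle[g],[h]\rangle&=\psi_\cP Z(\mathsf p_n)(\id\otimes r_n^{-1})\;(g\otimes\overline h)\coev_u,\\
\langle g,h\rangle&=\coev^\dag_{\cP[n]}\;(g\otimes\overline h)\coev_u.
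\end{align*}
So \ref{P2} implies that these agree.
For the converse, take $u=\cP[n]$ and $h=\id$.
Then $(g\otimes\id)\coev_u$ runs over all of $\cV(1_\cV\to\cP[n]\otimes\overline{\cP[n]})$, and \ref{P2} follows from \eqref{eq:functional}.
\end{proof}

\begin{lem}\label{lem:isometric}
If $\cC_0$ has a unitary structure, then isometric universal maps exist.
\end{lem}
\begin{proof}
Let $\Irr(\cV)$ be a set of representatives for the simple objects.
For $v\in\Irr(\cV)$, choose an orthogonal basis $B_v$ of $\cC(\Phi v\to x^n)$ with $\langle b,b\rangle=\tr_R(\id_v)$ for each $b\in B_v$.
Since $\Phi$ has a right adjoint, $\bigsqcup_vB_v$ is finite.
Form the orthogonal direct sum $\cP[n]:=\bigoplus_v\bigoplus_{b\in B_v}v$, with inclusions $\iota_b$, and put $\varepsilon_n:=\sum_b b\,\Phi(\iota_b^\dag)$.
Then $[\iota_b]=b$, so $g\mapsto[g]$ is unitary when $u\in\Irr(\cV)$.
For general $u$, write $\id_u=\sum_js_js_j^\dag$, where the $s_j$ are isometries with domains in $\Irr(\cV)$.
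By cyclicity of the trace, precomposition with the $s_j$ and with the $\Phi(s_j)$ decomposes the two hom spaces into matching orthogonal direct sums.
\end{proof}

\subsection{Equivalence}

\begin{proof}[Proof of the equivalence in Theorem~\ref{thm:A}]
The claim about $2$-morphisms is Lemma~\ref{lem:words}(1).
By Lemma~\ref{lem:words}(2), we may replace $\UModTens$ by word categories with unitary structure.
For each of these, choose isometric universal maps, and equip $\Lambda(\cC)$ with the $r$ and $\psi_\cP$ given by \eqref{eq:key} and \eqref{eq:psi}.
By Propositions~\ref{prop:dagger} and~\ref{prop:state}, the result is a unitary anchored planar algebra.

By Proposition~\ref{prop:dagger}(3) and \eqref{eq:psi}, the bijection \eqref{eq:H} matches the strict maps preserving $\dag$ and $\psi$ with the morphisms of $\UAPA$.
So we have a fully faithful functor $\UModTens\to\UAPA$ lifting $\Lambda$.
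Applying the same statement to the identity of $\cC_0$ shows that different choices of isometric universal maps give isomorphic objects of $\UAPA$.

To prove essential surjectivity, let $(\cP,r,\psi_\cP)\in\UAPA$.
By Theorem~\ref{thm:HPT}, $\cP=\Lambda(\cC)$ for some $\cC\in\ModTens$ and some universal maps $\varepsilon_n$.
Proposition~\ref{prop:dagger} turns $r$ into an involutive predagger, and \eqref{eq:psi} turns $\psi_\cP$ into a functional with $\psi_\cC(\id)=1$.
By Proposition~\ref{prop:state}, the $\varepsilon_n$ are isometric.
Hence the form \eqref{eq:form} is positive definite on each $\cC(\Phi u\to x^n)$, and by Lemma~\ref{lem:bend} on every hom space of $\cC_0$.
Thus $(\dag,\psi_\cC)$ is a unitary structure, and it gives back $(\cP,r,\psi_\cP)$.
\end{proof}

\subsection{Sphericality}

\begin{lem}\label{lem:central}
Let $v\in\cV$ be simple, and let $\lambda_v:=\tr_L(\id_v)/\tr_R(\id_v)$.
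Then $\tr_L(f)=\lambda_v\tr_R(f)$ for every $f\in\End(\Phi v)$.
\end{lem}
\begin{proof}
The spaces $\cV(\overline v\otimes v\to1)$ and $\cV(1\to v\otimes\overline v)$ are one dimensional.
So there are scalars $c,c'$ with $\ev_v=c\,\ev'_v\beta_{\overline v,v}$ and $\beta_{\overline v,v}\coev'_v=c'\coev_v$, and then $cc'=\lambda_v$.
The morphism $e:=\Phi(\beta_{\overline v,v})=e_{\overline v,\Phi v}$ is a half-braiding, so $e(\id\otimes f)=(f\otimes\id)e$.
Hence
\[
\tr_L(f)=c\,\ev'_{\Phi v}\,e\,(\id\otimes f)\coev'_{\Phi v}
=c\,\ev'_{\Phi v}(f\otimes\id)\,e\,\coev'_{\Phi v}=cc'\tr_R(f).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:A}]
Let $S$ be the class of objects $a\in\cC$ such that $\psi_\cC\tr_L=\psi_\cC\tr_R$ on $\End(a)$.
Morphisms $g:1_\cV\to\cP[2]$ correspond bijectively to $k\in\End(x)$ by $[g]=(k\otimes\id)\cup$, and \eqref{eq:Z} gives
\[
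[Z(\mathsf c_R)g]=\tr_R(k),\qquad
[Z(\mathsf c_L)g]=(\cap\otimes\cap)(\id_x\otimes[g]\otimes\id_x)\cup=\tr_L(k).
\]
By \eqref{eq:functional} and \eqref{eq:psi}, $\cP$ is spherical if and only if $x\in S$.
It remains to show that $x\in S$ implies that $S$ contains every object.

By cyclicity of the traces, $S$ is closed under direct sums and summands.
It is also closed under tensor products.
Indeed, let $a,b\in S$ and $f\in\End(a\otimes b)$.
Let $f_R\in\End(a)$ be obtained by closing the $b$ strand to the right, and $f_L\in\End(b)$ by closing the $a$ strand to the left.
Then $\tr_L(f_R)=\tr_R(f_L)$, so
\[
\psi_\cC\tr_R(f)=\psi_\cC\tr_R(f_R)=\psi_\cC\tr_L(f_R)=\psi_\cC\tr_R(f_L)=\psi_\cC\tr_L(f_L)=\psi_\cC\tr_L(f).
\]
Finally, $\cV$ is ribbon, so every $\lambda_v$ equals $1$, and $\Phi v\in S$ for all simple $v$ by Lemma~\ref{lem:central}.
These objects together with $x$ generate $\cC$.
\end{proof}

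\begin{rem}
The maps $r_n$ of a unitary anchored planar algebra are automatically unitary, even if $\cV$ is not ribbon.
So adding this requirement to \ref{P0} does not change $\UAPA$.
Indeed, for $u$ simple and $g:u\to\cP[n]$, equation \eqref{eq:key}, Proposition~\ref{prop:state}, and Lemma~\ref{lem:central} give
\[
\|r_n^{-1}\overline g\|^2=\big\|\overline{[g]}\big\|^2=\psi_\cC\tr_L([g]^\dag[g])=\lambda_u\|g\|^2=\|\overline g\|^2.
\]
\end{rem}

\end{document}
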